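\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\A{{\rm A}}\def\D{{\rm D}}\def\E{{\rm E}}\def\ADE{{\rm ADE}}
\def\Br{{\rm\bf Br}}\def\BrM{{\rm\bf BrM}}\def\BMW{{\rm\bf BMW}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\B{{\mathcal B}}\def\He{{\mathcal H}}
\def\Mat{{\rm Mat}}\def\End{{\rm End}}\def\tr{{\rm tr}}
\def\a{\alpha}\def\b{\beta}\def\c{\gamma}\def\eps{\varepsilon}
\def\ii{{\bf i}}
\def\np{\bigskip\noindent}
\def\nl{\smallskip\noindent}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{remark}[Thm]{Remark}

\title[Singular parameters for Brauer algebras]{Singular Parameters for Brauer Algebras\\ of Simply Laced Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Frenk, and Wales attached a Brauer algebra to each graph $M$. For $M$ of
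type ADE they showed that it is free over $\Z[\delta^{\pm1}]$ and semisimple over
$\Q(\delta)$. We prove that it is free for every graph. For type ADE we determine,
over any commutative ring, exactly when it is the expected direct sum of matrix
algebras over group algebras, and, over any field, exactly when it is semisimple.
The answer depends on a single finite set of integers, the set of singular values
of $\delta$ over $\C$, recently computed by Liu and Luan. After quantization, the
same set answers both questions for the Birman--Murakami--Wenzl algebra of type
$M$, in every characteristic and also at roots of unity. For type $\D_n$ this
disproves and corrects a conjecture of Levaillant.

\bigskip\noindent
{\sc keywords:} Brauer algebra, Birman--Murakami--Wenzl algebra, Hecke algebra,
monodromy, root system, semisimple algebra
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

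Fix a graph $M$, and write $i\sim j$ if its nodes $i$ and $j$ are adjacent. The
Brauer monoid $\BrM(M)$ of Cohen, Frenk, and Wales \cite{CFW} has a central
invertible generator $\delta$, two further generators $r_i$, $e_i$ for each node,
and the relations in the middle column of Table \ref{table:rels}. Its monoid ring
is the Brauer algebra $\Br(M)$, which we view as an algebra over
$\Z[\delta^{\pm1}]$. The $r_i$ generate the Coxeter group $W=W(M)$. The last
column of the table presents the Birman--Murakami--Wenzl algebra $\BMW(M)$ of
\cite{CGW,CGWD,CW}, an algebra over
$$R=\Z[\delta^{\pm1},l^{\pm1},m]\big/\big(m(1-\delta)-(l-l^{-1})\big).$$
Setting $l=1$ and $m=0$ gives back $\Br(M)$. Setting all $e_i=0$ gives the Hecke
algebra $\He(M)$, with quadratic relation $g_i^2+mg_i=1$. A subscript will
indicate extension of scalars.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
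nodes & $\BrM(M)$ & $\BMW(M)$\\
\hline
$i$ & $r_i^2=1$ & $g_i^2=1-mg_i+ml^{-1}e_i$\\
 & $r_ie_i=e_ir_i=e_i$ & $g_ie_i=e_ig_i=l^{-1}e_i$\\
 & $e_i^2=\delta e_i$ & $e_i^2=\delta e_i$\\
\hline
$i\not\sim j$ & $r_i,e_i$ commute with $r_j,e_j$ & $g_i,e_i$ commute with $g_j,e_j$\\
\hline
$i\sim j$ & $r_ir_jr_i=r_jr_ir_j$ & $g_ig_jg_i=g_jg_ig_j$\\
 & $r_jr_ie_j=e_ie_j$ & $g_jg_ie_j=e_ig_jg_i=e_ie_j$\\
 & $r_je_ir_j=r_ie_jr_i$ & $e_ig_je_i=le_i$\\
\hline
\end{tabular}
\end{center}
\caption{\label{table:rels}Defining relations}
\end{table}

We write $M\in\ADE$ if $M$ is one of $\A_n$, $\D_n$, $\E_6$, $\E_7$, $\E_8$. For
these graphs, the main theorem of \cite{CFW} states that $\Br(M)$ is free over
$\Z[\delta^{\pm1}]$ and becomes semisimple over $\Q(\delta)$. Its rank is
$\sum_\B|\B|^2|W(C_\B)|$. Here $\B$ runs over the $W$-orbits of admissible sets
of mutually orthogonal positive roots, and $C_\B$ is a certain induced subgraph of
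$M$; see Section \ref{sec:disc}. We strengthen both assertions. The first needs no
hypothesis on the graph.

\begin{Thm}\label{th:free}
For every graph $M$, the algebra $\Br(M)$ is free over $\Z[\delta^{\pm1}]$.
\end{Thm}

In the second, $\Q(\delta)$ can be replaced by an arbitrary coefficient ring. For
$M\in\ADE$, let $Z(M)$ be the set of nonzero complex values of $\delta$ at which
$\Br(M)_\C$ is not semisimple.

\begin{Thm}\label{th:brauer}
Let $M\in\ADE$. Then $Z(M)$ is a finite set of integers, and the following holds
for each commutative ring $\Lambda$ with a unit $\delta$.
\begin{enumerate}[(i)]
\item There is an isomorphism of $\Lambda$-algebras
$$\Br(M)_\Lambda\cong\bigoplus_\B\Mat_{|\B|}\big(\Lambda[W(C_\B)]\big)$$
if and only if $\delta-z$ is a unit of $\Lambda$ for all $z\in Z(M)$.
\item If $\Lambda$ is a field, then $\Br(M)_\Lambda$ is semisimple if and only if
$|W|\ne0$ and $\delta\ne z$ in $\Lambda$ for all $z\in Z(M)$.
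\end{enumerate}
\end{Thm}

This is the case $q=l=1$ of our main result. For $n\in\Z$, let $[n]_q$ be the
Laurent polynomial $(q^n-q^{-n})/(q-q^{-1})$.

\begin{Thm}\label{th:bmw}
Let $M\in\ADE$.
\begin{enumerate}[(i)]
\item Let $\Lambda$ be a commutative $R$-algebra having a unit $q$ with
$m=q^{-1}-q$. There is an isomorphism of $\Lambda$-algebras
$$\BMW(M)_\Lambda\cong\bigoplus_\B\Mat_{|\B|}\big(\He(C_\B)_\Lambda\big)$$
if and only if $\delta-1-[z-1]_q$ is a unit of $\Lambda$ for all $z\in Z(M)$.
\item Let $K$ be a field that is an $R$-algebra, and let $q$ be a root of
$x^2+mx-1$ in an extension of $K$. Then $\BMW(M)_K$ is semisimple if and only if
$\He(M)_K$ is semisimple and $\delta\ne1+[z-1]_q$ for all $z\in Z(M)$.
\end{enumerate}
\end{Thm}

\noindent
When $m\ne0$, the condition $\delta\ne1+[z-1]_q$ means that
$l\notin\{q^{z-1},-q^{1-z}\}$.

The sets $Z(M)$ are known, and are recorded in Table \ref{table:Z}. There
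$$Z_n=\{z\in\Z\mid 4-2n\le z\le n-2\}\setminus\{z\mbox{ odd}\mid z\le 3-n\}.$$
The first line is due to Rui and Si \cite{Rui,RS1}. The others come from the
recent preprint of Liu and Luan \cite{LL}, where $S_6$, $S_7$, $S_8$ are listed;
these have $17$, $26$, and $40$ elements. The table makes our criteria explicit,
but it plays no role in the proofs of the three theorems.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|}
\hline
$M$ & $Z(M)$\\
\hline
$\A_{n-1}$ $(n\ge2)$ & $Z_n\setminus\{0\}$\\
$\D_n$ $(n\ge4)$ & $(Z_n\cup2Z_n)\setminus\{0\}$\\
$\E_n$ $(n=6,7,8)$ & $S_n\setminus\{0\}$\\
\hline
\end{tabular}
\end{center}
\caption{\label{table:Z}Singular values over $\C$}
\end{table}

For type $\A$ over a field, the criteria of Theorems \ref{th:brauer} and
\ref{th:bmw} were found by Rui and Si \cite{Rui,RS1,RS2,RS3}, following Wenzl
\cite{Wen} and K\"onig and Xi \cite{KX}. For types $\D$ and $\E$, the closest
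earlier work is \cite{LL}, which treats the Brauer algebra over $\C$. For the BMW
algebras of these types, semisimplicity and Morita equivalence with a sum of Hecke
algebras were known at generic parameters \cite{CGWD,CW,Liu}. Levaillant
\cite{Lev} found several nonsemisimple specializations for type $\D_n$ and
conjectured that a certain list contains all of them. Corollary \ref{cor:Dn} shows
that it does not, and gives the correct list. The statement of Theorem
\ref{th:free} appears without proof in \cite[Section 2]{CLY}; we know of no
earlier proof outside the spherical case.

Theorem \ref{th:free} is proved in Section \ref{sec:free} by letting the monoid act
on isotropic subspaces over $\F_2$. In Section \ref{sec:disc} we reduce Theorem
\ref{th:bmw} to finding the zeros of one element $G$ of $R$. We never compute $G$.
Instead, Section \ref{sec:twist} shows that its complex zeros lie on curves
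$l^a=\zeta q^b$, and Section \ref{sec:mono} shows that these curves can reach $q=1$
only at $l=\pm1$. They are therefore visible in the Brauer algebra. In Section
\ref{sec:final} we identify them and pass to arbitrary rings by Krull's principal
ideal theorem.

\section{An action of the Brauer monoid and freeness}\label{sec:free}

In this section $M$ is arbitrary. Let $V$ be the vector space over $\F_2$ with a
basis $v_i$ indexed by the nodes, carrying the alternating form for which
$\langle v_i,v_j\rangle=1$ exactly when $i\sim j$. Let $\Omega$ be the set of pairs
$(U,k)$, where $U$ is a totally isotropic subspace of $V$ and $k\in\Z$. For nonzero
$v\in V$, let $t_v$ be the isometry $x\mapsto x+\langle x,v\rangle v$, and define
maps from $\Omega$ to itself by
\begin{eqnarray*}
R_v(U,k)&=&(t_vU,\,k),\\
E_v(U,k)&=&\big((U\cap v^\perp)+\F_2v,\ k+\dim(U\cap\F_2v)\big).
\end{eqnarray*}
The rule for $E_v$ is modelled on the action on admissible sets in
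\cite[Definition 3.2]{CFW}. On subspaces, it is also the familiar rule for
updating a stabilizer group after a Pauli measurement \cite{Got}.

\begin{Prop}\label{prop:action}
The monoid $\BrM(M)$ acts on $\Omega$, with $r_i$ acting as $R_{v_i}$, with $e_i$
acting as $E_{v_i}$, and with $\delta(U,k)=(U,k+1)$.
\end{Prop}

\begin{proof}
Clearly $\delta$ is central and invertible, and $R_v^2=1$. The definitions are
invariant under isometries, so $R_uR_vR_u=R_{t_uv}$ and $R_uE_vR_u=E_{t_uv}$. If
$i\not\sim j$, it follows that $r_i$ commutes with $r_j$ and $e_j$. If $i\sim j$,
both $t_{v_i}v_j$ and $t_{v_j}v_i$ equal $v_i+v_j$, which gives the braid relation
and $r_je_ir_j=r_ie_jr_i$.

The map $t_v$ fixes $v^\perp$ pointwise. So $U$ and $t_vU$ have the same
intersection with $v^\perp$, whence $E_vR_v=E_v$. The subspace produced by $E_v$
contains $v$ and lies in $v^\perp$, whence $R_vE_v=E_v$ and $E_v^2=\delta E_v$.

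Let $i$ and $j$ be distinct and nonadjacent. The plane $P$ spanned by $v_i$ and
$v_j$ is totally isotropic. Put $U'=(U\cap v_j^\perp)+\F_2v_j$. Then
$$U'\cap v_i^\perp=(U\cap P^\perp)+\F_2v_j,\qquad U'\cap P=(U\cap P)+\F_2v_j.$$
By the second equality, $v_i\in U'$ if and only if
$U\cap P\not\subseteq\F_2v_j$. Therefore
$$e_ie_j(U,k)=\big((U\cap P^\perp)+P,\ k+\dim(U\cap P)\big),$$
which is symmetric in $i$ and $j$.

Finally, let $i\sim j$ and write $e_j(U,k)=(U',k')$. As $v_j\in U'$, we have
$v_i\notin U'$ and $U'=U''\oplus\F_2v_j$, where $U''=U'\cap v_i^\perp$. The
isometry $t_{v_j}t_{v_i}$ fixes $U''$ pointwise and maps $v_j$ to $v_i$. So both
$r_jr_i$ and $e_i$ send $(U',k')$ to $(U''+\F_2v_i,k')$.
\end{proof}

\nl{\bf Proof of Theorem \ref{th:free}.}
Suppose $\delta^na=a$ for some $a\in\BrM(M)$ and $n\in\Z$. Apply both sides to
$(\{0\},0)\in\Omega$ and compare second coordinates to find $n=0$. Thus the
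infinite cyclic group generated by $\delta$ acts freely on $\BrM(M)$. Any set of
orbit representatives is a basis of $\Br(M)$ over $\Z[\delta^{\pm1}]$. \qed

\section{Layers and the discriminant}\label{sec:disc}

From now on $M\in\ADE$. Let $\Phi^+$ be the set of positive roots, $N=|\Phi^+|$,
and $\a_i$ the simple roots. We write $\b\sim\c$ if $(\b,\c)=\pm1$. The group $W$
acts on $\Phi^+$, and on its subsets, by ignoring signs. A set $B$ of mutually
orthogonal positive roots is \emph{admissible} if it contains the positive root
among $\pm r_\c r_{\b_1}r_{\b_2}r_{\b_3}\c$ whenever $\b_1,\b_2,\b_3\in B$ are
distinct and $\c$ is a root with $\c\sim\b_1,\b_2,\b_3$. The orbits $\B$ and the
subgraphs $C_\B$ are listed in \cite[Table 3]{CFW}; for $\B=\{\emptyset\}$ one has
$C_\B=M$.

For $\b=\pm w\a_i$, the element $e_\b=we_iw^{-1}$ of $\Br(M)$ is well defined. For
a set $Y$ of mutually orthogonal positive roots, the $e_\b$ with $\b\in Y$ commute.
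Their product $e_Y$ satisfies $e_X=\delta^{|X|-|Y|}e_Y$, where $X$ is the smallest
admissible set containing $Y$ \cite[Lemmas 4.2--4.4]{CFW}.

For each $\B$, let $V_\B$ be the free right $\Z[\delta^{\pm1}][W(C_\B)]$-module
with basis $\xi_B$ $(B\in\B)$. By \cite[Theorem 3.6, Corollary 3.7, Proposition
4.5]{CFW}, the algebra $\Br(M)$ acts on $V_\B$ by module endomorphisms, with the
following properties.
\begin{enumerate}
\item[(V1)] For $w\in W$ we have $w\xi_B\in\xi_{wB}W(C_\B)$. The stabilizer of $B$
in $W$ is transitive on $\xi_BW(C_\B)$.
\item[(V2)] The vector $e_\b\xi_B$ equals $\delta\xi_B$ if $\b\in B$, equals $0$ if
$\b\perp B$, and equals $r_\c r_\b\xi_B$ if $\b\sim\c\in B$.
\item[(V3)] If $e_Y\xi_B\ne0$, then $e_Y\xi_B\in\delta^k\xi_{B'}W(C_\B)$ with
$Y\subseteq B'\in\B$ and $0\le k\le|Y|$. The case $k=|Y|$ occurs exactly when
$Y\subseteq B$, and then $e_Y\xi_B=\delta^{|Y|}\xi_B$.
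\end{enumerate}

We also need the layer structure of $A=\BMW(M)$. It is established in the proofs
of freeness and cellularity in \cite{MW,Xi} for type $\A$, in \cite[Theorems 1.1
and 1.2]{CGWD} for type $\D$, and in \cite[Theorem 1.1]{CW} for type $\E$.

\begin{Thm}[\cite{MW,Xi,CGWD,CW}]\label{th:layers}
The orbits can be numbered $\B_1,\dots,\B_\nu=\{\emptyset\}$, with $j<k$ whenever a
member of $\B_k$ is properly contained in a member of $\B_j$, such that the
following holds. For each $j$ there is a set $Y_j$ of pairwise nonadjacent nodes
such that the smallest admissible set $X_j$ containing $\{\a_i\mid i\in Y_j\}$ lies
in $\B_j$. Put $\eps_j=\prod_{i\in Y_j}\delta^{-1}e_i$, let $I_j$ be the ideal of
$A$ generated by the idempotents $\eps_1,\dots,\eps_j$, and put $I_0=0$ and
$\bar A_j=A/I_{j-1}$. Then:
\begin{enumerate}[(i)]
\item $H_j=\eps_j\bar A_j\eps_j$ is isomorphic to $\He(C_{\B_j})$;
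\item $P_j=\bar A_j\eps_j$ and $Q_j=\eps_j\bar A_j$ are free of rank $|\B_j|$ as a
right and a left $H_j$-module, respectively;
\item multiplication $P_j\otimes_{H_j}Q_j\to I_j/I_{j-1}$ is bijective.
\end{enumerate}
\end{Thm}

All these modules are free over $R$, so the statement survives extension of
scalars. In particular, $A$ is free of rank $\sum_\B|\B|^2|W(C_\B)|$. Put
$n_j=|X_j|$. Choose $H_j$-bases $(x_b)$ of $P_j$ and $(y_a)$ of $Q_j$, and form the
matrix $\Gamma_j=(y_ax_b)\in\Mat_{|\B_j|}(H_j)$. Let $G_j\in R$ be the determinant
of the $R$-linear map on column vectors over $H_j$ given by left multiplication by
$\Gamma_j$. We call
$$G=G_1G_2\cdots G_\nu$$
the \emph{discriminant}.

\begin{Lm}\label{lm:PV}
\begin{enumerate}[(i)]
\item At $l=1$ and $m=0$, the left module $P_j$ is isomorphic to $V_{\B_j}$. After
any extension of scalars, each endomorphism of this left module is right
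multiplication by an element of the group algebra of $W(C_{\B_j})$.
\item Let $K$ be a field that is an $R$-algebra. If $k\ne j$ and
$\eps_k(P_j)_K\ne0$, then $n_k<n_j$.
\end{enumerate}
\end{Lm}

\begin{proof}
In $\Br(M)$ we have $\eps_k=\delta^{-n_k}e_{X_k}$. By (V3), it acts nontrivially on
$V_{\B_j}$ only if $X_k$ is contained in a member of $\B_j$. For $k\ne j$ this
forces $k>j$ and $n_k<n_j$. So $I_{j-1}$ annihilates $V_{\B_j}$. The vector
$\xi_{X_j}$ is fixed by $\eps_j$, and it generates $V_{\B_j}$ by (V1). Hence there
is a surjection $P_j\to V_{\B_j}$. It is bijective because the ranks agree. An
endomorphism is determined by the image of $\xi_{X_j}$. This image lies in
$\eps_jV_{\B_j}$, which by (V3) is spanned by $\xi_{X_j}W(C_{\B_j})$. This proves
(i).

The ring $R$ is a domain, so the projective $R$-module $\eps_kP_j$ has constant
rank. We may compute this rank at $l=1$ and $m=0$, and (ii) follows.
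\end{proof}

\begin{Lm}\label{lm:link}
Let $K$ be a field that is an $R$-algebra, and suppose $G=0$ in $K$. Then there are
indices $j,k$ with $n_k<n_j$ and a simple $A_K$-module $L$ that is annihilated by
$I_j$, is a submodule of $(P_j)_K$, and is a quotient of $(P_k)_K$.
\end{Lm}

\begin{proof}
Take $j$ with $G_j=0$ in $K$. A nonzero column in the kernel of $\Gamma_j$ gives a
nonzero $v\in(P_j)_K$ with $Q_jv=0$. Then $I_j$ annihilates $A_Kv$. Let $L$ be a
simple submodule of $A_Kv$, and let $k$ be minimal with $\eps_kL\ne0$; it exists as
$\eps_\nu=1$. Then $k>j$, and $L$ is a quotient of $(P_k)_K$. Lemma
\ref{lm:PV}(ii) gives $n_k<n_j$.
\end{proof}

The next result is the usual criterion for an iterated inflation, cf.~\cite{KX}. We
include the proof because we need it over rings.

\begin{Prop}\label{prop:crit}
Let $\Lambda$ be a commutative $R$-algebra.
\begin{enumerate}[(i)]
\item $A_\Lambda\cong\bigoplus_j\Mat_{|\B_j|}((H_j)_\Lambda)$ if and only if $G$ is
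a unit of $\Lambda$.
\item If $\Lambda$ is a field, then $A_\Lambda$ is semisimple if and only if
$\He(M)_\Lambda$ is semisimple and $G\ne0$ in $\Lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i). Theorem \ref{th:layers} identifies $I_j/I_{j-1}$ with $\Mat_{|\B_j|}(H_j)$,
endowed with the product $(S,T)\mapsto S\Gamma_jT$. If $G$ is a unit of $\Lambda$,
then $\Gamma_j$ is invertible over $(H_j)_\Lambda$, and $S\mapsto S\Gamma_j$ is an
isomorphism onto the ordinary matrix algebra. So the ideal $(I_j/I_{j-1})_\Lambda$
has an identity element and is a direct factor of $(\bar A_j)_\Lambda$. The
decomposition follows by induction on $j$.

Conversely, suppose that there is an isomorphism but that $G$ is not a unit. By
extension of scalars, we may assume that $\Lambda$ is an algebraically closed field
in which $G=0$; we drop the subscript. For a simple module $L$, let $k$ be minimal
with $\eps_kL\ne0$. Then $U=\eps_kL$ is a simple $H_k$-module, the pair $(k,U)$
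determines $L$, and $L$ is a quotient of $P_k\otimes_{H_k}U$. Therefore
$$\dim(A/{\rm rad}\,A)\le\sum_{k,U}\big(|\B_k|\dim U\big)^2,$$
where $U$ runs over the simple $H_k$-modules. The isomorphism shows that equality
holds. Hence each $P_k\otimes_{H_k}U$ is simple, and it is not annihilated by
$\eps_k$. As $P_j$ is free over $H_j$, it has a filtration by modules
$P_j\otimes_{H_j}U$. So no composition factor of $P_j$ is annihilated by $\eps_j$.
This contradicts Lemma \ref{lm:link}.

\nl(ii). If $A_\Lambda$ is semisimple, so is its quotient $\He(M)_\Lambda$. If
moreover $G=0$, the submodule $L$ of Lemma \ref{lm:link} is also a quotient of
$(P_j)_\Lambda$. Then $\eps_jL\ne0$, a contradiction.

For the converse, note that $\He(M)$ is free over its parabolic subalgebra
$\He(C_\B)$ and contains it as a bimodule summand. So each
$\He(C_\B)_\Lambda$-module is a summand of the restriction of the module it
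induces. If $\He(M)_\Lambda$ is semisimple, this restriction is projective. Hence
$\He(C_\B)_\Lambda$ is semisimple, and we conclude by (i).
\end{proof}

\begin{Lm}\label{lm:monic}
Let $K$ be a field that is an $R$-algebra.
\begin{enumerate}[(i)]
\item $G$ vanishes at $(l,m,\delta)\in K^3$ if and only if it vanishes at
$(-l,-m,\delta)$.
\item There is a monic polynomial $F$ over $\Z$, depending only on $M$, such that
$F(\delta)=0$ whenever $m=0$, $l=\pm1$, and $G=0$ in $K$.
\end{enumerate}
\end{Lm}

\begin{proof}
(i). The relations of Table \ref{table:rels} are unchanged if $l$, $m$, and all
$g_i$ change sign. So the BMW algebras at the two points are isomorphic, and so are
the Hecke algebras. Now use Proposition \ref{prop:crit}(i).

\nl(ii). We use the operator $T_j=\sum_{B\in\B_j}e_B$ on $V_{\B_j}$, as in
\cite[Proposition 5.1]{CFW}. By (V3), its matrix on the basis of all $\xi_Bw$ is
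$\delta^{n_j}$ times the identity plus a matrix over $\Z[\delta]$ of lower degree.
So $F=\prod_j\det T_j$ is monic. By (i) we may assume $l=1$. If $G=0$, then Lemmas
\ref{lm:PV} and \ref{lm:link} give a nonzero vector of some $(V_{\B_j})_K$ that is
annihilated by $I_j$. As $T_j\in I_j$, we find $F(\delta)=0$.
\end{proof}

\section{The full twist and locating the zeros}\label{sec:twist}

Consider the ring
$$S=\Z[q^{\pm1},l^{\pm1},\delta^{\pm1}]\big/\big((q-q^{-1})(\delta-1)-(l-l^{-1})\big).$$
It is an $R$-algebra by means of $m=q^{-1}-q$. The defining polynomial is linear in
$\delta$, and its two coefficients are coprime over $\Z$ and over every field.
Hence $S$, $S/pS$ for $p$ prime, and $S\otimes\C$ are domains. Let $\Sigma$ be the
irreducible surface of complex points $(q,l,\delta)$ of $S$.

Let $\theta\in A$ be the image of the full twist of the Artin group of type $M$. It
is a product of $2N$ generators $g_i$, and it commutes with each $g_i$. As $me_i$ is
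a polynomial in $g_i$ and $A$ is torsion free over $R$, the element $\theta$ is
central. The next proof adapts Springer's determinant argument for Hecke algebras,
cf.~\cite[Theorem 9.2.2]{GP}.

\begin{Lm}\label{lm:twist}
There is a positive integer $D$ such that, for each $j$, the characteristic
polynomial of $\theta^D$ on $(P_j)_S$ is a product of factors
$x-q^bl^{-2Dn_j}$ with $b\in\Z$.
\end{Lm}

\begin{proof}
The surface $\Sigma$ is smooth at $(1,1,1)$. Its completed local ring there is
$O=\C[[q-1,\delta-1]]$, and this contains $S$. The algebra $(H_j)_O$ reduces to the
semisimple algebra $\C[W(C_{\B_j})]$, so it is a direct sum of matrix algebras over
$O$. Thus $(P_j)_O$ is a direct sum of modules $\Delta=(P_j)_Of$, with $f$ a
primitive idempotent of $(H_j)_O$. The element $\theta$ acts on $P_j$ as right
multiplication by the central element $\theta\eps_j$ of $H_j$. So it acts on
$\Delta$ as a scalar $\omega\in O$.

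Let $d$ be the rank of $\Delta$. By Lemma \ref{lm:PV}(i), the reduction of $\Delta$
is of the form $\bigoplus_{B\in\B_j}\xi_B\,\C[W(C_{\B_j})]f'$ for an idempotent
$f'$. By (V2), the image of $e_i$ on it is the sum of the terms with $\a_i\in B$.
As $W$ is transitive on $\Phi^+$, the proportion of these terms is $n_j/N$. So the
idempotent $\delta^{-1}e_i$ has rank $dn_j/N$ on $\Delta$.

The generator $g_i$ acts as $l^{-1}$ on the image of this idempotent, and it
satisfies $(g_i-q)(g_i+q^{-1})=0$ on the kernel. Hence
$\det g_i=\pm q^cl^{-dn_j/N}$ on $\Delta$ for some $c\in\Z$. All $g_i$ are
conjugate, so
$$\omega^d=\det\theta=q^{2Nc}\,l^{-2dn_j}.$$
Take for $D$ a common multiple of all ranks $d$ that occur.
\end{proof}

\begin{Prop}\label{prop:torsion}
There are finitely many pairs of integers $(a,b)$, all with $a>0$, such that each
zero of $G$ on $\Sigma$ satisfies $l^a=q^b$ for one of them.
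\end{Prop}

\begin{proof}
At a zero of $G$, take $j$, $k$, and $L$ as in Lemma \ref{lm:link}. The scalar by
which $\theta^D$ acts on $L$ is an eigenvalue on both $P_j$ and $P_k$. By Lemma
\ref{lm:twist}, we have $q^bl^{-2Dn_j}=q^{b'}l^{-2Dn_k}$ with $b$ and $b'$ in a
fixed finite set. As $n_j>n_k$, this is an equation of the required form.
\end{proof}

\section{Monodromy and irreducibility of representations}\label{sec:mono}

If $q$ tends to $1$ while $l$ tends to a value other than $\pm1$, then $\delta$
tends to infinity, and the Brauer algebra gives no direct information. The goal of
this section is to show that $G$ has no zeros near such a limit.

\begin{Prop}\label{prop:infinity}
Let $l_0\in\C\setminus\{0,1,-1\}$. Then $A_\C$ is semisimple at each point
$(q,l,\delta)$ of $\Sigma$ for which $(q,l)$ is sufficiently close to $(1,l_0)$.
\end{Prop}

We use the flat connection with residues proportional to $r_\b-e_\b$. Its relation
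with BMW algebras is due to Marin \cite{Mar} for type $\A$, and it was extended to
other reflection groups by Chen \cite{Chen1,Chen2}. What matters here is that the
connection on $V_\B$ has a limit as $\delta$ tends to infinity.

We first recall some standard facts; see \cite[Section 4]{BMR} and \cite{Chen2}.
Let $V$ be a finite-dimensional complex $W$-module. Suppose that $t_\b$
$(\b\in\Phi^+)$ are endomorphisms of $V$ with $wt_\b w^{-1}=t_{w\b}$, and that, for
each parabolic subsystem $\Psi$ of rank two, $t_\Psi=\sum_{\c\in\Psi^+}t_\c$
commutes with all $t_\b$ for $\b\in\Psi^+$. Then the connection
$d-\sum_\b t_\b\,d\b/\b$ on the complement of the reflecting hyperplanes is flat and
$W$-equivariant. Its monodromy is a representation on $V$ of the Artin group of
type $M$, whose standard generators we denote by $\sigma_i$. Write
$\ii=\sqrt{-1}$.
\begin{enumerate}
\item[(M1)] The monodromy depends holomorphically on the $t_\b$. If they all
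vanish, then $\sigma_i$ acts as $r_i$. The full twist acts as
$\exp(2\pi\ii\sum_\b t_\b)$.
\item[(M2)] Suppose that the $t_\b$ are sufficiently small, and let $J$ be a set of
nodes, with root subsystem $\Psi$. The restriction of the monodromy to the
$\sigma_i$ with $i\in J$ is equivalent to the monodromy of the connection of type
$J$ with residues $t_\b$ $(\b\in\Psi^+)$. In particular, $\sigma_i$ is conjugate to
$r_i\exp(\pi\ii\,t_{\a_i})$.
\end{enumerate}
In (M2), smallness ensures that no two eigenvalues of $t_\Psi$ differ by a nonzero
integer. On a slice transversal to the flat of $J$, the terms with $\b\notin\Psi$
are holomorphic, and they can then be removed by an equivariant gauge
transformation.

For an irreducible complex representation $\tau$ of $W(C_\B)$, put
$V_{\B,\tau}=\bigoplus_{B\in\B}\xi_B\otimes\tau$. For each nonzero complex value of
$\delta$, this is the Brauer module obtained by tensoring $V_\B$ with $\tau$. The
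action of $W$ does not involve $\delta$. By (V2) we have $e_\b=\delta p_\b+f_\b$,
where $p_\b$ is the projection onto the sum of the blocks $\xi_B\otimes\tau$ with
$\b\in B$, and $f_\b$ does not involve $\delta$. For $(h,s)\in\C^2$, put
$$t_\b=h(r_\b-f_\b)-sp_\b,\qquad q=e^{\pi\ii h},\qquad l=e^{\pi\ii(s-h)},\qquad
m=q^{-1}-q.$$
If $hs\ne0$, then $t_\b=h(r_\b-e_\b)$ in the Brauer module with loop parameter
$\delta_0=s/h$.

\begin{Lm}\label{lm:KZ}
For all $(h,s)\in\C^2$, these $t_\b$ define a flat equivariant connection. If
$m\ne0$ and $\delta=1-(l-l^{-1})/m$ is nonzero, its monodromy makes $V_{\B,\tau}$ a
module for $A_\C$ at the point $(q,l,\delta)$, with $g_i$ acting as $\sigma_i$.
\end{Lm}

\begin{proof}
The flatness conditions are polynomial in $(h,s)$, so we may assume $hs\ne0$. They
are clear if $\Psi$ has type $\A_1\A_1$. Let $\Psi^+=\{\b,\c,\c'\}$ have type
$\A_2$. Then $t_\Psi$ commutes with $r_\b$. Also $e_\c e_\b=r_\b r_\c
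e_\b=r_{\c'}e_\b$, and similarly with $\c$ and $\c'$ interchanged or with the
products reversed. Hence
\begin{equation}\label{eq:central}
t_\Psi e_\b=e_\b t_\Psi=(h-s)e_\b,
\end{equation}
and flatness follows.

Put $E_i=l(\sigma_i^2+m\sigma_i-1)$. For invertible $m$, the relations of
$\BMW(M)$ follow from the braid relations together with
\begin{equation}\label{eq:two}
\sigma_iE_i=l^{-1}E_i,\qquad E_i\sigma_jE_i=lmE_i\quad(i\sim j),
\end{equation}
where $e_i=E_i/m$; see \cite{CGW} and \cite[Remark 3.2]{CGWD}. Both sides of these
identities are holomorphic in $(h,s)$. So it suffices to prove them for small
$(h,s)$ with $h\ne0$ and $\delta_0\notin\{0,1,-2\}$.

The commuting pair $(r_i,e_i)$ is diagonalizable, with joint eigenvalues among
$(1,0)$, $(-1,0)$, and $(1,\delta_0)$. By (M2), $\sigma_i$ is diagonalizable with
corresponding eigenvalues $q$, $-q^{-1}$, and $l^{-1}$. This gives the first
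identity.

For the second, (M2) reduces us to a module for $\Br(\A_2)_\C$. This algebra is
semisimple at $\delta_0$, so we may assume that the module is simple. If $e_i$ acts
as zero, then $E_i=0$ and we are done. Otherwise the module has dimension $3$, and
the group $W(\A_2)$ acts on it by permuting the three positive roots. Each of the
three eigenvalues occurs once. So $E_i$ has rank at most one, and
$\tr\,\sigma_j=l^{-1}-m$. By (\ref{eq:central}) and (M1),
$$(\sigma_i\sigma_j\sigma_i)^2=(\sigma_i\sigma_j)^3=l^{-2}.$$
Thus $l\sigma_i\sigma_j\sigma_i$ and $e^{2\pi\ii(s-h)/3}\sigma_i\sigma_j$ have
orders dividing $2$ and $3$. Their traces therefore stay constant as $(h,s)$ is
scaled to $(0,0)$, where they are $1$ and $0$. Consequently,
$$\tr(E_i\sigma_j)=l\big(\tr(\sigma_i\sigma_j\sigma_i)+m\,\tr(\sigma_i\sigma_j)
-\tr\,\sigma_j\big)=l\big(l^{-1}+0-(l^{-1}-m)\big)=lm.$$
As $E_i$ has rank at most one, $E_i\sigma_jE_i=\tr(E_i\sigma_j)E_i=lmE_i$.
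\end{proof}

\begin{Lm}\label{lm:irr}
If $h=0$ and $s\notin\Z$, the monodromy representations on the $V_{\B,\tau}$ are
irreducible and pairwise inequivalent.
\end{Lm}

\begin{proof}
Now $t_\b=-sp_\b$. So the connection respects the blocks, and its flat sections in
$\xi_B\otimes\tau$ are the constant vectors multiplied by $\prod_{\b\in B}\b^{-s}$.
Hence an element of the Artin group with image $w\in W$ acts as $w$ composed with
an operator that is a scalar on each block. These scalars depend on the element and
on $B$, but not on $\tau$.

In particular, the pure Artin group acts on $\xi_B\otimes\tau$ by a linear
character. On a loop around the hyperplane of $\b$, this character takes the value
$e^{-2\pi\ii s}\ne1$ if $\b\in B$, and the value $1$ otherwise. So it determines
$B$. It follows that an invariant subspace is the sum of its intersections with the
blocks, and hence is invariant under $W$. By (V1), the stabilizer of $B$ acts on
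$\xi_B\otimes\tau$ through all of $\tau(W(C_\B))$, and $W$ permutes the blocks
transitively. This proves irreducibility.

An equivalence between $V_{\B,\tau}$ and $V_{\B',\tau'}$ preserves these
characters. So $\B=\B'$, and $\xi_B\otimes\tau$ is mapped to $\xi_B\otimes\tau'$.
The scalars are the same on both sides, so this map commutes with the stabilizer of
$B$. Therefore $\tau\cong\tau'$.
\end{proof}

\nl{\bf Proof of Proposition \ref{prop:infinity}.}
Choose $s_0$ with $e^{\pi\ii s_0}=l_0$; then $s_0\notin\Z$. By Lemma \ref{lm:irr}
and the density theorem, at $(h,s)=(0,s_0)$ the images of finitely many elements of
the Artin group span $\bigoplus_{\B,\tau}\End(V_{\B,\tau})$. By continuity, they do
so on a neighborhood of $(0,s_0)$. The image of this neighborhood under
$(h,s)\mapsto(q,l)$ is a neighborhood of $(1,l_0)$, and we may assume $l^2\ne1$ on
it. At the points of $\Sigma$ above it we then have $m\ne0$. By Lemma \ref{lm:KZ},
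the algebra $A_\C$ at such a point maps onto
$\bigoplus_{\B,\tau}\End(V_{\B,\tau})$. Both algebras have dimension
$\sum_\B|\B|^2|W(C_\B)|$, so they are isomorphic. \qed

\section{Determining the singular parameters}\label{sec:final}

For a nonzero integer $z$, put $\phi_z=\delta-1-[z-1]_q\in S$. In $S$ we have
\begin{equation}\label{eq:factor}
(l-q^{z-1})(l+q^{1-z})=l\,(q-q^{-1})\,\phi_z.
\end{equation}
The zero set of $\phi_z$ on $\Sigma$ is therefore the union of the two irreducible
curves
$$\Sigma_z^+=\{(q,\,q^{z-1},\,1+[z-1]_q)\},\qquad
\Sigma_z^-=\{(q,\,-q^{1-z},\,1+[z-1]_q)\},$$
where $q$ runs over the nonzero complex numbers with $1+[z-1]_q\ne0$.

\begin{Prop}\label{prop:complex}
The set $Z(M)$ is a finite set of integers, and the zero set of $G$ on $\Sigma$ is
the union of the curves $\Sigma_z^\pm$ for $z\in Z(M)$.
\end{Prop}

\begin{proof}
By Lemma \ref{lm:monic}(ii), $G$ is not identically zero on $\Sigma$. So its zero
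set is a finite union of irreducible curves. Let $\Xi$ be one of them.

Suppose $q^2=1$ on all of $\Xi$. Then $m=0$ and $l^2=1$ there, so $\delta$ takes
infinitely many values, contrary to Lemma \ref{lm:monic}(ii). Hence $q^2\ne1$ at
all but finitely many points of $\Xi$. At these points $\delta$ is determined by
$(q,l)$. By Proposition \ref{prop:torsion}, they project onto a cofinite subset of
an irreducible curve
$$l^a=\zeta q^b,\qquad a>0,\quad\gcd(a,b)=1,$$
where $\zeta$ is a root of unity.

Let $l_0$ be any solution of $l_0^a=\zeta$. Then $(1,l_0)$ is a limit of
projections of points of $\Xi$. At those points $A_\C$ is not semisimple, by
Proposition \ref{prop:crit}(ii). So Proposition \ref{prop:infinity} gives
$l_0=\pm1$. As this holds for all $a$ solutions, either $a=1$ and $\zeta=\pm1$, or
$a=2$ and $\zeta=1$.

In the latter case $b$ is odd. Put $q=u^2$ and $l=u^b$, and let $u$ tend to $1$.
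Then $\delta$ tends to $1+b/2\ne0$, so $G$ vanishes at $(1,1,1+b/2)$. This
contradicts Lemma \ref{lm:monic}(ii), as $1+b/2$ is not an algebraic integer.

Therefore $l=\pm q^b$ on $\Xi$. The curves $l=q^{-1}$ and $l=-q$ are excluded, as
they force $\delta=0$ when $q^2\ne1$. So $\Xi=\Sigma_z^\pm$ for some nonzero
integer $z$.

By Lemma \ref{lm:monic}(i), the map $(q,l,\delta)\mapsto(q^{-1},-l,\delta)$
preserves the zero set of $G$. It interchanges $\Sigma_z^+$ and $\Sigma_z^-$. Hence
the zero set is $\bigcup_{z\in Z'}(\Sigma_z^+\cup\Sigma_z^-)$ for a finite set $Z'$
of nonzero integers. Now intersect with the line $q=l=1$. The curve $\Sigma_z^+$
meets this line only at $\delta=z$, and $\Sigma_z^-$ misses it. As $\C[W]$ is
semisimple, Proposition \ref{prop:crit}(ii) shows that the zeros of $G$ on the line
are the points with $\delta\in Z(M)$. Thus $Z'=Z(M)$.
\end{proof}

\begin{Prop}\label{prop:all}
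Let $S\to K$ be a homomorphism to a field. Then $G=0$ in $K$ if and only if
$\phi_z=0$ in $K$ for some $z\in Z(M)$.
\end{Prop}

\begin{proof}
Suppose $\phi_z=0$ in $K$, with $z\in Z(M)$. By (\ref{eq:factor}), $l$ equals
$q^{z-1}$ or $-q^{1-z}$ in $K$. So the homomorphism factors through the
corresponding map
$$S\to\Z\big[q^{\pm1},(1+[z-1]_q)^{-1}\big].$$
The image of $G$ in this ring is zero, because $G$ vanishes on $\Sigma_z^\pm$.

Conversely, suppose that $G$ lies in the kernel $\mathfrak p$ of $S\to K$. Choose a
prime $\mathfrak q\subseteq\mathfrak p$ that is minimal over $G$. As $G$ is a
nonzero element of the noetherian domain $S$, Krull's principal ideal theorem shows
that $\mathfrak q$ has height one.

If $\mathfrak q$ contains a prime number $p$, then $\mathfrak q=pS$, because $pS$
is a nonzero prime ideal. In that case $G$ vanishes under the map
$S\to\F_p(\delta)$ given by $q=l=1$. This contradicts Lemma \ref{lm:monic}(ii), as
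$F$ is monic. Hence $\mathfrak q\cap\Z=0$.

A prime of $S\otimes\C$ that is minimal over $\mathfrak q$ now has height one and
contracts to $\mathfrak q$. It contains $G$, so by Proposition \ref{prop:complex}
it is the ideal of a curve $\Sigma_z^\pm$ with $z\in Z(M)$. Thus it contains
$\phi_z$, and so $\phi_z\in\mathfrak q\subseteq\mathfrak p$.
\end{proof}

\nl{\bf Proof of Theorems \ref{th:brauer} and \ref{th:bmw}.}
The ring $\Lambda$ of Theorem \ref{th:bmw}(i) is an $S$-algebra. Apply Proposition
\ref{prop:all} to its residue fields at maximal ideals. We find that $G$ is a unit
of $\Lambda$ if and only if all $\phi_z$ with $z\in Z(M)$ are units. So Theorem
\ref{th:bmw}(i) follows from Proposition \ref{prop:crit}(i). Similarly, Theorem
\ref{th:bmw}(ii) follows from Proposition \ref{prop:crit}(ii) for $K$ and
Proposition \ref{prop:all} for $K(q)$.

The first assertion of Theorem \ref{th:brauer} is part of Proposition
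\ref{prop:complex}. For the rest, take $q=l=1$. Then $\phi_z=\delta-z$, the Hecke
algebras are group algebras, and Maschke's theorem applies. \qed

\np
We record two consequences. The first extends to all of $\ADE$ the Morita
equivalence of K\"onig and Xi \cite{KX}. It also holds when the characteristic
divides $|W|$.

\begin{Cor}\label{cor:morita}
Let $M\in\ADE$, let $K$ be a field, and let $\delta\in K$ lie outside the prime
field. Then $\Br(M)_K$ is Morita equivalent to $\bigoplus_\B K[W(C_\B)]$.
\end{Cor}

For the second we use Table \ref{table:Z}, and the fact that $\He(M)$ is semisimple
in characteristic zero when $q$ is not a root of unity \cite{GU}.

\begin{Cor}\label{cor:Dn}
Let $n\ge4$ and $(q,l,\delta)\in\Sigma$, where $q$ is not a root of unity. Then
$\BMW(\D_n)_\C$ is semisimple if and only if
$$l\notin\{q^{z-1},\ -q^{1-z}\mid z\in Z_n\cup2Z_n,\ z\ne0\}.$$
\end{Cor}

Levaillant \cite[Section 1.2]{Lev} conjectured that, for such $q$, the algebra is
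semisimple unless
$$l\in\bigcup_{k=4}^n\{q^{2k-5},\,-q^{5-2k},\,-q^{4k-7},\,q^{7-4k},\,q^{7-2k},\,-q^{2k-7}\}.$$
All exponents in this list are odd. But $1\in Z_n$, so $l=1$ is a counterexample
for every $n\ge4$. So is each value $l=q^{z-1}$ with $z\in Z_n$ odd.

\begin{remark}\rm
If $M$ is connected and not in $\ADE$, then $\Br(M)_K$ maps onto the group algebra
of an infinite group, and so it is never semisimple. Thus Theorem
\ref{th:brauer}(ii) completes the answer for all connected graphs and all fields.
For graphs outside $\ADE$ we do not obtain a normal form, and we do not know
whether the Jacobson radical of $\Br(M)_{\Q(\delta)}$ vanishes. Throughout, $\delta$
is invertible, as in \cite{CFW}. The value $\delta=0$ requires the choice of a form
over $\Z[\delta]$; for Brauer algebras over $\C$ it is treated in \cite{LL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMR} M.~Brou\'e, G.~Malle, R.~Rouquier, {\it Complex reflection groups,
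braid groups, Hecke algebras}, J.~Reine Angew.\ Math., {\bf 500} (1998) 127--190.

\bibitem{Chen1} Z.~Chen, {\it Flat connections and Brauer type algebras},
arXiv:1102.4389.

\bibitem{Chen2} Z.~Chen, {\it Birman--Murakami--Wenzl algebras for general Coxeter
groups}, arXiv:1203.0583.

\bibitem{CFW} A.~M.~Cohen, B.~Frenk, D.~B.~Wales, {\it Brauer algebras of simply
laced type}, Israel J.~Math., {\bf 173} (2009) 335--365. Numbering as in
arXiv:0704.2732.

\bibitem{CGW} A.~M.~Cohen, D.~A.~H.~Gijsbers, D.~B.~Wales, {\it BMW algebras of
simply laced type}, J.~Algebra, {\bf 286} (2005) 107--153.

\bibitem{CGWD} A.~M.~Cohen, D.~A.~H.~Gijsbers, D.~B.~Wales, {\it The
Birman--Murakami--Wenzl algebras of type $\D_n$}, Comm.\ Algebra, {\bf 42} (2014)
22--55; arXiv:0704.2743.

\bibitem{CLY} A.~M.~Cohen, S.~Liu, S.~Yu, {\it Brauer algebras of type C},
arXiv:1101.3416.

\bibitem{CW} A.~M.~Cohen, D.~B.~Wales, {\it The Birman--Murakami--Wenzl algebras of
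type $\E_n$}, Transform.\ Groups, {\bf 16} (2011) 681--715; arXiv:1101.3544.

\bibitem{GP} M.~Geck, G.~Pfeiffer, {\it Characters of finite Coxeter groups and
Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Got} D.~Gottesman, {\it The Heisenberg representation of quantum
computers}, arXiv:quant-ph/9807006.

\bibitem{GU} A.~Gyoja, K.~Uno, {\it On the semisimplicity of Hecke algebras},
J.~Math.\ Soc.\ Japan, {\bf 41} (1989) 75--79.

\bibitem{KX} S.~K\"onig, C.~Xi, {\it A characteristic free approach to Brauer
algebras}, Trans.\ Amer.\ Math.\ Soc., {\bf 353} (2001) 1489--1505.

\bibitem{Lev} C.~Levaillant, {\it Reducibility of the Cohen--Wales representation
of the Artin group of type $D_n$}, arXiv:1103.5673.

\bibitem{Liu} S.~Liu, {\it Morita equivalences on Brauer algebras and BMW algebras
of simply-laced types}, arXiv:1904.01232.

\bibitem{LL} S.~Liu, Y.~Luan, {\it Semisimplicity of Brauer algebras associated
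with finite Coxeter types}, arXiv:2611.22741.

\bibitem{Mar} I.~Marin, {\it Quotients infinit\'esimaux du groupe de tresses},
Ann.\ Inst.\ Fourier, {\bf 53} (2003) 1323--1364.

\bibitem{MW} H.~R.~Morton, A.~J.~Wassermann, {\it A basis for the Birman--Wenzl
algebra}, preprint, 1989.

\bibitem{Rui} H.~Rui, {\it A criterion on the semisimple Brauer algebras},
J.~Combin.\ Theory Ser.~A, {\bf 111} (2005) 78--88.

\bibitem{RS1} H.~Rui, M.~Si, {\it A criterion on the semisimple Brauer algebras
II}, J.~Combin.\ Theory Ser.~A, {\bf 113} (2006) 1199--1203.

\bibitem{RS2} H.~Rui, M.~Si, {\it Gram determinants and semisimplicity criteria for
Birman--Wenzl algebras}, J.~Reine Angew.\ Math., {\bf 631} (2009) 153--179.

\bibitem{RS3} H.~Rui, M.~Si, {\it Singular parameters for the
Birman--Murakami--Wenzl algebra}, arXiv:1102.1055.

\bibitem{Wen} H.~Wenzl, {\it On the structure of Brauer's centralizer algebras},
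Ann.\ of Math., {\bf 128} (1988) 173--193.

\bibitem{Xi} C.~Xi, {\it On the quasi-heredity of Birman--Wenzl algebras}, Adv.\
Math., {\bf 154} (2000) 280--298.

\end{thebibliography}
\end{document}
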